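\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremno}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\def\al{\alpha}\def\be{\beta}\def\la{\lambda}\def\ph{\varphi}
\def\si{\sigma}\def\ep{\varepsilon}\def\ka{\kappa}
\def\Z{{\mathbb Z}}\def\F{{\mathbb F}}
\def\cO{{\mathcal O}}\def\cK{{\mathcal K}}
\def\g{{\mathfrak g}}\def\h{{\mathfrak h}}\def\n{{\mathfrak n}}
\def\PSL{\operatorname{PSL}}\def\Ad{\operatorname{Ad}}
\def\Fr{\operatorname{Fr}}

\begin{document}
\title[Subgroup numbers by signature modulo prime powers]{A Riccati difference system and subgroup numbers by signature for Fuchsian groups modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a Fuchsian group of finite covolume with cusps, and count its subgroups of finite index according to genus, cusps and elliptic points. We prove that the resulting array is generated by a finite automaton modulo every prime power if, and only if, the quotient of $\Gamma$ by its parabolic elements is finite. The positive case includes $\PSL_2(\Z)$ and all Hecke groups. It shows in particular that the numbers of rooted maps and of rooted triangulations, as functions of size and genus, are $p$-automatic modulo $p^\al$ for every prime $p$. The proof rests on a Riccati difference system attached to a root system of type $A$, $D$ or $E$.
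\end{abstract}
\maketitle

\section{Introduction}

\noindent Congruences for subgroup numbers are a classical topic in finite group theory. For infinite groups, the first result of this kind is due to Stothers \cite{Sto}: the number of subgroups of index $n$ in $\PSL_2(\Z)$ is odd exactly when $n+3$ or $n+6$ is a power of $2$. M\"uller \cite{Mu} found the parity patterns of all Hecke groups. Arbitrary powers of $2$ and $3$ were reached, for the modular group and some of its relatives, in \cite{KKM} and \cite{KM3}. Krattenthaler and M\"uller \cite{KMR} used a Riccati differential equation to prove that the number $f_\la$ of free subgroups of index $6\la$ in $\PSL_2(\Z)$ is ultimately periodic modulo $p^\al$ for $p\ge5$. Later they decided, for every finitely generated virtually free group, when the free subgroup numbers are ultimately periodic modulo prime powers \cite{KMP}, and they studied the non-periodic case \cite{KMN}.

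These results concern abstract groups. A subgroup of $\PSL_2(\Z)$, however, also defines a Riemann surface, whose genus is not determined by the index and the isomorphism type. For example, $f_\la$ is the sum over $g$ of the numbers of rooted triangulations of genus $g$ with $2\la$ faces. Much is known about such numbers for fixed $g$; see \cite{BCCG} and the references there. When $g$ varies, one has the recurrence of Goulden and Jackson \cite{GJ}, but it requires division by $\la+1$ and so does not determine the numbers modulo $p$. We know of no earlier description of this array modulo prime powers. We show that it is automatic, and we determine all Fuchsian groups with cusps for which the same is true.

Let $\Gamma$ be a Fuchsian group of finite covolume with $k\ge1$ cusps. It has generators $a_1,b_1,\dots,a_g,b_g,x_1,\dots,x_{r+k}$ and defining relations
\begin{equation}\label{eq:pres}
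x_1^{m_1}=\dots=x_r^{m_r}=x_1\cdots x_{r+k}\,[a_1,b_1]\cdots[a_g,b_g]=1,\qquad m_j\ge2.
\end{equation}
Let $m_\Gamma$ be the least common multiple of the $m_j$, with $m_\Gamma=1$ if $r=0$. Let $\overline\Gamma$ be the quotient of $\Gamma$ by the subgroup generated by all parabolic elements. It is well known that $\overline\Gamma$ is finite if, and only if,
\begin{equation}\label{eq:sph}
2g-2+\sum_{j=1}^r\Big(1-\frac1{m_j}\Big)<0.
\end{equation}
For $\mathbf e=(e_d)_{1<d\mid m_\Gamma}$, denote by $s(n,t,\mathbf e)$ the number of subgroups of index $n$ with $t$ cusps and with $e_d$ elliptic points of order $d$. By the Riemann--Hurwitz formula, prescribing $(n,t,\mathbf e)$ is the same as prescribing the signature. The numbers $f(n,t)=s(n,t,\mathbf 0)$ count free subgroups.

An array $(c_{\mathbf n})$ with $d$ indices and values in $\Z/p^\al$, or its generating function, is called \emph{$p$-automatic} if it has a finite orbit under the operators
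$$
\Lambda_\ep\colon\sum c_{\mathbf n}X^{\mathbf n}\mapsto\sum c_{p\mathbf n+\ep}X^{\mathbf n},\qquad\ep\in\{0,\dots,p-1\}^d.
$$
Equivalently, a finite automaton computes $c_{\mathbf n}$ from the base $p$ digits of $\mathbf n$. Ultimately periodic sequences and patterns like that of Stothers are examples. Our main result is the following.

\begin{theoremno}
{\em(i)} If\/ $\overline\Gamma$ is finite, then $s(n,t,\mathbf e)$ is $p$-automatic modulo $p^\al$ for every prime $p$ and every $\al\ge1$.

{\em(ii)} If\/ $\overline\Gamma$ is infinite, then $f(n,t),$ and hence $s(n,t,\mathbf e),$ is not $p$-automatic modulo $p$ for any prime $p>3m_\Gamma$.
\end{theoremno}

The two parts are Theorems~\ref{thm:fin} and \ref{thm:inf} below. The dichotomy depends on more than the abstract group. The principal congruence subgroup $\Gamma(2)$ and the commutator subgroup of $\PSL_2(\Z)$ are both free of rank $2$, but the first falls under (i) and the second under (ii).

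Part (i) comes from Theorem~\ref{thm:tau}, which is stated in Section~\ref{sec:sys} and proved in Section~\ref{sec:proof}. It concerns a system of Riccati difference equations in an auxiliary variable $x$. Modulo $p^\al$ the shift $x\mapsto x+1$ has finite order, so the system becomes algebraic. The main point is that it remains uniquely solvable. In Section~\ref{sec:cov} we deduce a congruence theorem for weighted coverings of the sphere, and Section~\ref{sec:fin} specialises it to subgroups and maps. Section~\ref{sec:inf} proves part (ii) by means of $p$-cores and a Newton polygon.

\section{A Riccati difference system attached to a root system}\label{sec:sys}

\noindent Fix an irreducible root system of type $A$, $D$ or $E$, with simple roots $\be_i$, $i\in I$, and $(\be_i,\be_i)=2$. We write $i\sim j$ if $(\be_i,\be_j)=-1$. Let $\cO$ be a discrete valuation ring of characteristic $0$ with maximal ideal $p\cO$ and fraction field $K$. Let $a_i\in\cO$ be such that $a_i-a_j-n$ is a unit for all $i\ne j$ and $n\in\Z$. Let $y$ be a finite list of variables, consisting of $q=(q_i)_{i\in I}$ and further variables $\nu$. Finally, let $\ph_i(x)\in\cO[\nu,x]$ be polynomials which equal $1$ at $\nu=0$. Put
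$$
B_i(x)=q_i\ph_i(x)\prod_{j\in I}(x-a_j)^{-(\be_i,\be_j)}.
$$

The elements $\xi=a_i+n$ with $n\in\Z$ are called \emph{sites}. We order them so that each set $a_i+\Z$ is an interval. We put $\be(\xi)=\be_i$ if $n\ge1$, and $\be(\xi)=-\be_i$ if $n\le0$. Weights $c(\xi)\in K[y]$ are defined, for $n\ge1$, by
\begin{equation}\label{eq:c}
\begin{aligned}
c(a_i+1)&=1,& c(a_i+n+1)&=B_i(a_i+n)\,c(a_i+n),\\
c(a_i)&=q_i\ph_i(a_i)\prod_{j\sim i}(a_i-a_j),& c(a_i-n)&=B_i(a_i-n)\,c(a_i-n+1).
\end{aligned}
\end{equation}
We consider the series
\begin{equation}\label{eq:tau}
\tau=\sum_{\Omega}\ \prod_{\xi\in\Omega}c(\xi)\prod_{\substack{\xi,\xi'\in\Omega\\ \xi<\xi'}}(\xi-\xi')^{(\be(\xi),\be(\xi'))}\in K[[y]],
\end{equation}
where $\Omega$ runs through the finite sets of sites with $\sum_{\xi\in\Omega}\be(\xi)=0$.

For a local Artinian ring $R$, let $R\langle y\rangle\subseteq R[[y]]$ be the ring of algebraic power series, that is, the henselisation of $R[y]$ at the origin. Everything in Sections~\ref{sec:cov} and \ref{sec:fin} is derived from the next statement.

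\begin{theorem}\label{thm:tau}
For each $i\in I,$ the series $S_i=q_i\frac{\partial}{\partial q_i}\log\tau$ belongs to $\cO[[y]]$. For every $\al\ge1,$ its reduction modulo $p^\al$ belongs to $(\cO/p^\al)\langle y\rangle$.
\end{theorem}

We now describe the system which the proof uses. Let $G$ be the simply connected Chevalley group scheme of our root system, embedded in some $\operatorname{SL}_N$ by means of a basis of weight vectors. Let $x_\be(\cdot)$ be its root subgroups, $U_\pm$ its standard unipotent subgroups, and $\g=\n_+\oplus\h\oplus\n_-$ its Lie algebra. The coroots $\be_i^\vee$ form a basis of $\h$ over any ring. The root vectors and the invariant form satisfy $[e_\be,e_{-\be}]=\be^\vee$ and $(e_\be,e_{-\be})=1$.

For a family $d=(d_i)_{i\in I}$ of units and $\be=\sum n_i\be_i$, write $d^\be=\prod d_i^{n_i}$. Let $\theta_d$ be the automorphism of $G$ which fixes the maximal torus and sends $x_\be(c)$ to $x_\be(d^\be c)$. It multiplies matrix entries by Laurent monomials in $d$. Let $\pi$ be the endomorphism of $U_+$ and of $U_-$ given by $x_{\pm\be}(c)\mapsto x_{\pm\be}(q^\be c)$ for $\be>0$. We put
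$$
f^\si(x)=f(x+1)\quad\text{and}\quad b=\prod_{j\in I}\be_j^\vee(x-a_j)^{-1}.
$$
For an $\cO$-algebra $R$, let $\cK_+=R[x][[y]]$ and $\cK_-=R[[x^{-1}]][[y]]$, both regarded as subrings of $R((x^{-1}))[[y]]$. A \emph{triple} $(u,\eta,v)$ over $R$ consists of
\begin{enumerate}
\item elements $u\in U_+(\cK_-)$ and $v\in U_-(\cK_-)$ equal to $1$ at $x=\infty$, such that the coordinates of $u$ at the simple roots lie in $-x^{-1}+x^{-2}\cK_-$;
\item an element $\eta=\prod_j\be_j^\vee(\eta_j)$ with $\eta_j\in1+x^{-2}\cK_-$.
\end{enumerate}
The system is the condition
\begin{equation}\label{eq:Ric}
A:=\pi(v^\si)\,u^\si\,b\,\eta\ \theta_\ph\big(v\,\pi(u)\big)^{-1}\in G(\cK_+).
\end{equation}

\begin{remarks}
(1) For $G=\operatorname{SL}_2$, condition \eqref{eq:Ric} implies that the quotient of the two entries in a column of $\pi(v)u$ is carried from $x$ to $x+1$ by a fractional linear map with polynomial coefficients. This is a Riccati difference equation.

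(2) The series $\tau$ is a self-dual Nekrasov partition function of an abelian quiver; cf.\ \cite{NO,NP}. The passage from such sums to a discrete Riemann--Hilbert problem, and from there to a difference equation, follows the pattern of \cite{Bor,AB}. At $y=0$, condition \eqref{eq:Ric} picks out a point of a generalised affine Grassmannian slice in the sense of \cite{BFN}. No results of these papers are needed below.
\end{remarks}

\section{Proof of Theorem~\ref{thm:tau}}\label{sec:proof}

\noindent Lemmas~\ref{lem:RH} and \ref{lem:sol} produce from $\tau$ a solution of \eqref{eq:Ric} over $K$. Lemmas~\ref{lem:lin} and \ref{lem:uni} show that the system is uniquely solvable over every $\cO$-algebra. This gives the first assertion of the theorem, and Lemma~\ref{lem:alg} gives the second.

An element of $G(K(x)[[y]])$ is called \emph{regular} at a point if all coefficients of its entries are regular there. For a set $\Xi$ of sites, $\tau_\Xi$ denotes the part of \eqref{eq:tau} with $\Omega\subseteq\Xi$. A prime denotes differentiation with respect to $x$.

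\begin{lemma}\label{lem:RH}
Let $\Xi$ be a finite set of sites, with arbitrary weights $c(\xi)\in K[[y]]$ such that $\tau_{\Xi_0}$ is a unit for all $\Xi_0\subseteq\Xi$. There is a unique $\Psi_\Xi\in G(K(x)[[y]])$ which is regular outside $\Xi,$ equals $1$ at $\infty,$ and is such that
\begin{equation}\label{eq:RH}
\Psi_\Xi\cdot x_{\be(\xi)}\Big(\frac{c(\xi)}{x-\xi}\Big)\quad\text{is regular at $\xi,$ for all }\xi\in\Xi.
\end{equation}
We have $\Psi_\Xi\equiv\Psi_{\Xi\setminus\xi}$ modulo $c(\xi),$ and the $\h$-component of $\Psi_\Xi^{-1}\Psi_\Xi'$ is
\begin{equation}\label{eq:cart}
\sum_{\xi\in\Xi}\Big(1-\frac{\tau_{\Xi\setminus\xi}}{\tau_\Xi}\Big)\frac{\be(\xi)^\vee}{x-\xi}.
\end{equation}
\end{lemma}

\begin{proof}
The quotient of two solutions has no poles and equals $1$ at $\infty$. This proves uniqueness.

We use the Frenkel--Kac construction of the level one vacuum representation of the affine Lie algebra of $\g$; see \cite{FK} or \cite[Ch.~5]{Kac}. It attaches to $X_1,\dots,X_n\in\g$ a rational function $\langle X_1(z_1)\cdots X_n(z_n)\rangle$, which is multilinear, does not depend on the order of the factors, and satisfies
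\begin{equation}\label{eq:Ward}
\Big\langle X(x)\prod_lX_l(z_l)\Big\rangle=\sum_l\Big\langle\Big(\frac{(X,X_l)}{(x-z_l)^2}+\frac{[X,X_l](z_l)}{x-z_l}\Big)\prod_{j\ne l}X_j(z_j)\Big\rangle.
\end{equation}
For root vectors $X_l=e_{\delta_l}$, this function vanishes unless $\sum\delta_l=0$. In that case it is $\prod_{j<l}(z_j-z_l)^{(\delta_j,\delta_l)}$ times a product of cocycle factors. The cocycle factors of $e_{\be_i}$ and $e_{-\be_i}$ are mutually inverse, so their product is $1$ in our ordering of sites. Hence
$$
\tau_\Xi=\langle\Pi_\Xi\rangle,\qquad\text{where }\Pi_\Xi=\prod_{\xi\in\Xi}\big(1+c(\xi)e_{\be(\xi)}(\xi)\big).
$$
Define the $\g$-valued function $J_\Xi$ by $(X,J_\Xi(x))=\langle X(x)\Pi_\Xi\rangle/\tau_\Xi$. We show by induction on $|\Xi|$ that $\Psi_\Xi$ exists and that $\Psi_\Xi^{-1}\Psi_\Xi'=J_\Xi$. For empty $\Xi$ this is trivial.

Choose $\xi\in\Xi$, and write $t=x-\xi$, $c=c(\xi)$, $\be=\be(\xi)$. Let the index $0$ refer to $\Xi\setminus\xi$, and put $s=(e_\be,J_0(\xi))$. Then $\tau_\Xi=(1+cs)\tau_0$. By \eqref{eq:Ward}, the polar part of $J_\Xi$ at $\xi$ is
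\begin{equation}\label{eq:polar}
\frac{c}{1+cs}\Big(\frac{e_\be}{t^2}+\frac{[e_\be,J_0(\xi)]}{t}\Big).
\end{equation}
Set $\ka=-c/(1+cs)$ and
\begin{equation}\label{eq:Darb}
\Psi=\Psi_0(\xi)\,x_\be(\ka/t)\,\Psi_0(\xi)^{-1}\,\Psi_0(x).
\end{equation}
Only condition \eqref{eq:RH} at $\xi$ has to be checked. Write $\Psi_0(\xi)^{-1}\Psi_0(x)=\gamma\,x_{-\be}(st)$. Then $\gamma\equiv1$ modulo $t$, and the linear term of $\gamma$ has no $e_{-\be}$-component. So $\gamma$ is a product of a torus element congruent to $1$ modulo $t$, elements $x_\delta(tf_\delta)$ with $\delta\ne-\be$, and an element $x_{-\be}(t^2f)$, with $f_\delta$ and $f$ regular. Each factor stays regular after conjugation by $x_\be(\ka/t)$. For the first two kinds this follows from the commutator relations, the root system being simply laced, and for the last it is a calculation in $\operatorname{SL}_2$. Moreover, in the copy of $\operatorname{SL}_2$ belonging to $\be$,
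$$
x_\be(\ka/t)\,x_{-\be}(st)\,x_\be(c/t)=\begin{pmatrix}1+\ka s&0\\ st&1+cs\end{pmatrix}.
$$
Thus $\Psi=\Psi_\Xi$, and the asserted congruence is visible from \eqref{eq:Darb}. Differentiation gives
$$
\Psi^{-1}\Psi'=J_0-\ka t^{-2}\Ad\big(\Psi_0(x)^{-1}\Psi_0(\xi)\big)e_\be,
$$
whose polar part at $\xi$ is \eqref{eq:polar}. By uniqueness, $\Psi$ does not depend on the choice of $\xi$. So $\Psi^{-1}\Psi'$ and $J_\Xi$ have the same polar parts everywhere. Both vanish at $\infty$, and therefore they are equal. The $\h$-component of \eqref{eq:polar} is $\frac{cs}{1+cs}\be^\vee/t$, which gives \eqref{eq:cart}.
\end{proof}

Let $u_0$ be the solution of \eqref{eq:RH} for the sites $a_i+1$, $i\in I$, with weights $1$. Let $v_0$ be the solution for the sites $a_i$ with weights $\prod_{j\sim i}(a_i-a_j)$. In both cases $s=0$ at every step \eqref{eq:Darb}. It follows that $u_0\in U_+$ and $v_0\in U_-$, and that the entries of $u_0^\si$ and $v_0$ are polynomials over $\cO$ in the $(x-a_j)^{-1}$. The coordinate of $u_0$ at $\be_i$ is $-1/(x-a_i-1)$. So $(u_0,1,v_0)$ is a triple over $\cO$. We call a triple \emph{normalised} if it reduces to $(u_0,1,v_0)$ at $y=0$.

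\begin{lemma}\label{lem:sol}
There is a normalised triple over $K$ which satisfies \eqref{eq:Ric}, and for which $S_i$ is the coefficient of $x^{-2}$ in $\eta_i$.
\end{lemma}

\begin{proof}
The weights \eqref{eq:c} tend to $0$ in the $y$-adic topology. So the $\Psi_\Xi$ converge, as $\Xi$ grows, to an element $\Psi$ which satisfies \eqref{eq:RH} at all sites. The weights $q^{\be(\xi)}c(\xi)$ also lie in $K[y]$ and tend to $0$, and they give the same series $\tau_\Xi$. By \eqref{eq:Darb}, the corresponding limit is $\theta_q(\Psi)$. Thus $\Psi$ and $\theta_q(\Psi)$ both belong to $G(K(x)[[y]])$. At $y=0$ they reduce to $u_0$ and $v_0$, respectively.

We claim that
$$
A=\Psi^\si\,b\ \theta_\ph\theta_q(\Psi)^{-1}
$$
has no finite poles. Only sites $\xi=a_i+n$ need to be considered. Put $t=x-\xi$. Up to regular factors on the left and on the right, $A$ equals
$$
x_{\be(\xi+1)}\big(-c(\xi+1)/t\big)\ b\ x_{\be(\xi)}\big((q\ph)^{\be(\xi)}c(\xi)/t\big).
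$$
If $n\ne0$, this is $x_{\pm\be_i}\big((B_i(x)^{\pm1}c(\xi)-c(\xi+1))/t\big)\,b$, with the sign of $n$, and it is regular by \eqref{eq:c}. If $n=0$, we move the factors of $b$ with $j\ne i$ to the right. What remains is
$$
x_{\be_i}(-1/t)\ \be_i^\vee(t)^{-1}\ x_{-\be_i}(f/t)=\begin{pmatrix}(1-f)/t&-1\\ f&t\end{pmatrix},
$$
where $f=c(a_i)\big/\big(q_i\ph_i(x)\prod_{j\sim i}(x-a_j)\big)$. This is regular since $f(a_i)=1$. Hence $A\in G(\cK_+)$.

Since $\Psi$ and $\theta_q(\Psi)$ equal $1$ at $\infty$, both have Gau{\ss} decompositions over $\cK_-$. Comparing them after inverting $q$, we find that they have the form
$$
\Psi=\pi(v)\,u\,h,\qquad\theta_q(\Psi)=v\,\pi(u)\,h,\qquad h=\prod_j\be_j^\vee(h_j),
$$
with $u\in U_+(\cK_-)$, $v\in U_-(\cK_-)$, and all factors equal to $1$ at $\infty$. With $\eta=h^\si h^{-1}$, the element $A$ is the one in \eqref{eq:Ric}. At $y=0$ we have $(u,\eta,v)=(u_0,1,v_0)$. The condition on the simple coordinates of $u$ is achieved by applying $\theta_d$ for suitable $d_i\in K[[y]]$ with constant term $1$. This preserves \eqref{eq:Ric} and does not change $\eta$.

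If $h_i=1+h_{i,1}x^{-1}+\cdots$, then $-h_{i,1}$ is the coefficient of $x^{-2}$ both in $\eta_i$ and in the $\be_i^\vee$-coordinate of $\Psi^{-1}\Psi'$. By \eqref{eq:cart}, the series $-h_{i,1}\tau$ is therefore obtained from \eqref{eq:tau} by multiplying the term of $\Omega$ by $\sum\pm\xi$. Here the sum is over $\Omega\cap(a_i+\Z)$, and the sign is that of $\be(\xi)$. Both signs occur equally often, and $c(\xi)$ has degree $\pm(\xi-a_i-1)$ in $q_i$. So this multiplier is the degree of the term in $q_i$, and $-h_{i,1}=S_i$.
\end{proof}

Setting $y=0$, we see in particular that
\begin{equation}\label{eq:A0}
A_0:=w\,b\,v_0^{-1}\in G(\cO[x]),\qquad\text{where }w=u_0^\si.
\end{equation}
Given an $\cO$-algebra $R$, we take all Lie algebras over $R$. Let $L_+$ consist of the elements of $x^{-1}\n_+[[x^{-1}]]$ whose coordinates at the simple roots are $O(x^{-2})$, and put
$$
L=L_+\oplus x^{-2}\h[[x^{-1}]]\oplus\Ad(b)\,x^{-1}\n_-[[x^{-1}]].
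$$

\begin{lemma}\label{lem:lin}
For every $\cO$-algebra $R,$ we have $\g((x^{-1}))=\g[x]\oplus\Ad(w)L$.
\end{lemma}

\begin{proof}
The sum $\vartheta=\sum_j\be_j$ is a positive root, so $(\be,\vartheta)\ge-1$ for all $\be>0$. Moreover $\sum_{\be>0}(\be,\vartheta)=2|I|$. The operator $\Ad(b)$ multiplies $e_{-\be}$ by $x^{(\be,\vartheta)}$ times a unit of $\cO[[x^{-1}]]$. Hence $L$ contains $L_0=x^{-2}\g[[x^{-1}]]$. A basis of $L/L_0$ is given by the $x^{-1}e_\be$ with $\be>0$ not simple, together with the $x^ne_{-\be}$ with $\be>0$ and $-1\le n<(\be,\vartheta)$. These are exactly $\dim\g$ elements. Since $\Ad(w)$ preserves $L_0$, the lemma asserts that
$$
\Ad(w)\colon L/L_0\longrightarrow\g((x^{-1}))/(\g[x]+L_0)\cong\g
$$
is bijective. This map is given by a square matrix over $\cO$. So it suffices to prove injectivity when $R$ is the field $\cO/p$, in which the $a_j$ are still distinct.

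Let $X=X_++X_0+X_-\in L$ be such that $\Ad(w)X\in\g[x]$. Then $X$ is rational, with finite poles only at the $a_j$. Fix $j$, and put $t=x-a_j$ and $\be=\be_j$. Since $w\,x_\be(1/t)$ is regular at $a_j$, we have $X=\Ad(x_\be(1/t))Y$ with $Y$ regular at $a_j$. The operator $\Ad(x_\be(1/t))$ respects the decomposition of $\g$ into $Re_{-\be}+\h+Re_\be$, the sum of the other positive root spaces, and the sum of the other negative root spaces. If $Y$ has the component $f_1e_{-\be}+H+f_2e_\be$ in the first summand, then $X$ has the component
\begin{equation}\label{eq:loc}
f_1e_{-\be}+\Big(H+\frac{f_1}t\be^\vee\Big)+\Big(f_2-\frac{\be(H)}t-\frac{f_1}{t^2}\Big)e_\be.
\end{equation}

Thus $X_0$ has at most a simple pole at $a_j$, with residue $f_1(a_j)\be_j^\vee$. The residues add up to zero because $X_0=O(x^{-2})$, and the $\be_j^\vee$ are linearly independent. Therefore $f_1(a_j)=0$ and $X_0=0$.

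The coefficient of $e_\be$ in \eqref{eq:loc} now becomes $f_2+f_1/t^2$, which has at most a simple pole. At $a_i$ with $i\ne j$, the coefficient of $e_{\be_j}$ in $X$ is regular, since $\Ad(x_{\be_i}(\cdot))$ does not change it. Being $O(x^{-2})$, this coefficient vanishes.

So $X_+$ is the component of $X$ in the second summand, and $\Ad(w)X_+$ is regular at $a_j$. This holds for every $j$. As $\Ad(w)X_+$ vanishes at $\infty$, we get $X_+=0$. Finally, by \eqref{eq:A0}, the element $\Ad(v_0b^{-1})X_-=\Ad(A_0^{-1})\Ad(w)X$ is a polynomial. It vanishes at $\infty$, and hence $X_-=0$.
\end{proof}

\begin{lemma}\label{lem:uni}
Over every $\cO$-algebra $R,$ exactly one normalised triple satisfies \eqref{eq:Ric}.
\end{lemma}

\begin{proof}
By \eqref{eq:A0}, the condition holds modulo $(y)$. Suppose that a normalised triple satisfies it modulo $(y)^n$, where $n\ge1$, and work modulo $(y)^{n+1}$. Since $G$ is smooth, we can write $A=(1+X)A_1$, where $A_1\in G(\cK_+/(y)^{n+1})$, and $X$ is a form of degree $n$ in $y$ with coefficients in $\g((x^{-1}))$. The condition holds modulo $(y)^{n+1}$ if, and only if, these coefficients lie in $\g[x]$.

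The triples congruent to the given one modulo $(y)^n$ are
$$
\big(u(1+X_+),\ \eta(1+X_0),\ v(1-X_-)\big),
$$
where $X_+,X_0,X_-$ are forms of degree $n$ with coefficients in $L_+$, $x^{-2}\h[[x^{-1}]]$, $x^{-1}\n_-[[x^{-1}]]$, respectively. This change does not affect $\pi(u)$ or $\pi(v)$, and $\theta_\ph$ is the identity at $y=0$. So it adds $\Ad(w)\big(X_+^\si+X_0+\Ad(b)X_-\big)$ to $X$. Since $\si$ is bijective on $L_+$, Lemma~\ref{lem:lin} shows that exactly one choice satisfies the condition modulo $(y)^{n+1}$. The assertion follows by induction.
\end{proof}

The solution over $\cO$ is also a solution over $K$, so it is the triple of Lemma~\ref{lem:sol}. Hence $S_i\in\cO[[y]]$.

For the last step we need Popescu's nested approximation theorem \cite{Pop}, \cite[Theorem~5.8]{Rond}, in the following form. \emph{Let $R$ be a local Artinian ring. Suppose that a finite system of polynomial equations over $R[y,\zeta]$ has a solution in $R[[y,\zeta]]$ in which certain unknowns lie in $R[[y]]$. Then it has a solution in $R\langle y,\zeta\rangle$ in which those unknowns lie in $R\langle y\rangle$.} In characteristic zero, this is a known route to the algebraicity theorem of Bousquet-M\'elou and Jehanne \cite{BMJ} for equations with a catalytic variable; see \cite{NY}.

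\begin{lemma}\label{lem:alg}
Let $R=\cO/p^\al,$ and let $(u,\eta,v)$ be the solution over $R$ given by Lemma~{\em\ref{lem:uni}}. Then the coefficient of $x^{-2}$ in $\eta_i$ lies in $R\langle y\rangle$.
\end{lemma}

\begin{proof}
Put $M=p^\al$ and $\zeta^{-1}=x(x+1)\cdots(x+M-1)$. Then $\zeta^\si=\zeta$, because $M=0$ in $R$. The ring $R[x]$ is free over $R[\zeta^{-1}]$ with basis $1,x,\dots,x^{M-1}$, and
$$
x^{-1}\cK_-=\bigoplus_{n=0}^{M-1}x^n\zeta\,R[[y,\zeta]].
$$
The normalised triples are therefore obtained by adding, to each coordinate of $(u_0,1,v_0)$, an expression
$$
x^{-e}\sum_l y_l\sum_{n=0}^{M-1}x^n\zeta f_{l,n},\qquad f_{l,n}\in R[[y,\zeta]].
$$
Here $e=1$ for the $\eta_j$ and for the simple coordinates of $u$, and $e=0$ otherwise. The finitely many unknowns $f_{l,n}$ are fixed by $\si$.

The entries of $A$ are polynomials in the coordinates, their shifts, $q$, and the elements $\eta_j^{-1}$, $\ph_j^{\pm1}$, $(x-a_j)^{\pm1}$. So there are $C,D\ge0$ such that, for every triple, $(\prod_j\ph_j)^CA$ has its entries in $x^D\cK_-$. The $\ph_j$ are units of $\cK_+$. Hence \eqref{eq:Ric} is equivalent to the existence of matrices $E_0,\dots,E_D$ over $R[[y]]$ with
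$$
\Big(\prod_j\ph_j\Big)^CA=E_0+E_1x+\dots+E_Dx^D.
$$
All denominators here are products of the $\eta_j$ and of monic polynomials in $x$, and so they are units. We clear them, compare coefficients of $1,x,\dots,x^{M-1}$, and multiply by a power of $\zeta$. The result is an equivalent finite polynomial system over $R[y,\zeta]$ for the $f_{l,n}$ and the entries of the $E_n$.

By Popescu's theorem, this system has a solution with all $f_{l,n}\in R\langle y,\zeta\rangle$ and with the $E_n$ free of $\zeta$. By Lemma~\ref{lem:uni}, that solution defines the same triple $(u,\eta,v)$. The coefficient in question is $\sum_ly_lf_{l,M-1}(y,0)$, formed with the unknowns belonging to $\eta_i$. It lies in $R\langle y\rangle$.
\end{proof}

This completes the proof of Theorem~\ref{thm:tau}.

\section{Weighted coverings of the sphere modulo prime powers}\label{sec:cov}

\noindent Let $\Sigma_{g,r}$ be the group with generators $a_1,b_1,\dots,a_g,b_g,x_1,\dots,x_r$ and the single relation $x_1\cdots x_r\prod[a_i,b_i]=1$. Let $w_1,\dots,w_r$ be sequences indexed by $d\ge1$. To a subgroup $\Delta$ of finite index we give the weight $W(\Delta)$, which is the product of the $w_j(d)$, with one factor for each $j$ and each cycle of $x_j$ on the cosets of $\Delta$, of length $d$. The formula of Frobenius (see \cite[Appendix~A]{LZ}) and the exponential formula give
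\begin{equation}\label{eq:Frob}
\sum_\Delta W(\Delta)z^{(\Sigma_{g,r}:\Delta)}=z\frac{\partial}{\partial z}\log\sum_\la z^{|\la|}H_\la^{2g-2+r}\prod_{j=1}^rs_\la[w_j].
\end{equation}
Here $\la$ runs through all partitions, $H_\la$ is the product of the hook lengths, and $s_\la[w]$ is the Schur function with its $d$-th power sum specialised to $w(d)$. For a constant sequence $u$, we have $H_\la s_\la[u]=\prod_{\square\in\la}(u+c_\square)$, where $c_\square$ is the content of the box $\square$. Standard facts on partitions and Schur functions are taken from \cite[Ch.~I]{Mac}.

We let $w_j$ be the generic linear recurrent sequence of order $m_j$, defined by
\begin{equation}\label{eq:w}
\sum_{d\ge1}w_j(d)x^d=\frac{P_{j,1}x+\dots+P_{j,m_j}x^{m_j}}{1-Q_{j,1}x-\dots-Q_{j,m_j}x^{m_j}},
\end{equation}
with indeterminates $P_{j,d},Q_{j,d}$. For $g=0$, denote the series \eqref{eq:Frob} by $S\in\Z[P,Q][[z]]$. A \emph{specialisation} replaces each of the variables $P_{j,d},Q_{j,d}$ by $0$, by $1$, or by an indeterminate other than $z$.

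\begin{theorem}\label{thm:cov}
Let $m_1,\dots,m_r\ge1$ satisfy $\sum_j(1-1/m_j)<2$. Then $S$ and all its specialisations are $p$-automatic modulo $p^\al,$ for every prime power $p^\al$.
\end{theorem}

We need three lemmas. The first is a form of an identity of Nekrasov and Okounkov \cite{NO}; see also \cite{CO}. For a partition $\la$, let $\Omega(\la,a)$ be the symmetric difference of $\{a+\la_l-l+1:l\ge1\}$ and $\{a-l+1:l\ge1\}$. For $\xi=a+n$ in this set, put $\ep(\xi)=1$ if $n\ge1$, and $\ep(\xi)=-1$ otherwise. In this way partitions correspond bijectively to the finite subsets of $a+\Z$ in which both signs occur equally often. Put
$$
V_{\la\ka}(u)=\sum_\mu s_{\la/\mu}[u]\,s_{\ka/\mu}[-u].
$$

\begin{lemma}\label{lem:edge}
For indeterminates $a,a'$ and $u=a-a',$ we have
$$
H_\la H_\ka V_{\la\ka}(u)=\prod_{\square\in\la}(c_\square+u)\prod_{\square\in\ka}(c_\square-u)\prod_{\substack{\xi\in\Omega(\la,a)\\ \xi'\in\Omega(\ka,a')}}(\xi-\xi')^{-\ep(\xi)\ep(\xi')}.
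$$
\end{lemma}

\begin{proof}
Take $n$ large, and put $\ell_i=\la_i+n-i$ and $k_j=\ka_j+n-j$. By the formulae of Jacobi--Trudi and Cauchy--Binet, $V_{\la\ka}(u)=\det\big(M(\ell_i,k_j)\big)_{1\le i,j\le n}$, where, in Pochhammer notation,
$$
M(\ell,k)=\sum_{d=0}^{\min(\ell,k)}\frac{(u)_{\ell-d}\,(-u)_{k-d}}{(\ell-d)!\,(k-d)!}=\frac{(u)_{\ell+1}\,(1-u)_k}{\ell!\,k!\,(u+\ell-k)}.
$$
The second equality is clear if $\ell k=0$, and it follows in general by forming $M(\ell,k)-M(\ell-1,k-1)$. Cauchy's determinant and $H_\la=\prod\ell_i!/\prod_{i<j}(\ell_i-\ell_j)$ now give
$$
H_\la H_\ka V_{\la\ka}(u)=(-1)^{\binom n2}\frac{\prod_i(u)_{\ell_i+1}\prod_j(1-u)_{k_j}}{\prod_{i,j}(u+\ell_i-k_j)}.
$$
If a box $\square$ is added to $\la$, and $x=a+c_\square$, this expression is multiplied by
$$
(x-a'+n)\prod_{j=1}^n\frac{x-a'-\ka_j+j-1}{x-a'-\ka_j+j}=(x-a')\prod_{\xi'\in\Omega(\ka,a')}\Big(\frac{x-\xi'}{x+1-\xi'}\Big)^{\ep(\xi')}.
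$$
The right-hand side of the lemma changes by the same factor. Both sides are symmetric in $(\la,a)$ and $(\ka,a')$, and both equal $1$ for empty partitions. So they agree.
\end{proof}

In the next two lemmas, a ring is called \emph{unramified} if it is local, flat over $\Z/p^\al$, and has maximal ideal $(p)$. A homomorphism between such rings is injective. Let $R\subseteq\widehat R$ be unramified. By Hensel's lemma, every finite separable extension of $R/p$ inside $\widehat R/p$ is the residue field of a unique finite \'etale $R$-subalgebra of $\widehat R$. The union of these subalgebras is an unramified ring, and we call its elements \emph{separable over $R$}. This notion does not change if $R$ is replaced by a larger unramified subring whose residue field is finite and separable over $R/p$.

\begin{lemma}\label{lem:desc}
Let $R\subseteq\widehat R\subseteq\widehat R_1$ be unramified. If $F\in\widehat R$ is separable over $R$ as an element of $\widehat R_1,$ then it is so as an element of $\widehat R$.
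\end{lemma}

\begin{proof}
Let $E\subseteq E_1$ be the two rings of separable elements. We use induction on $\al$, the case $\al=1$ being clear. The residue of $F$ is separable, so $F=F_1+pF_2$ with $F_1\in E$ and $F_2\in\widehat R$. Then $pF_2$ is a non-unit of $E_1$, and thus $F_2\in E_1+p^{\al-1}\widehat R_1$. By induction, $F_2\in E+p^{\al-1}\widehat R$. Hence $F\in E$.
\end{proof}

From now on, let $X=(z,P,Q)$ and
$$
R=(\Z/p^\al)[X]_{(p)},\qquad\widehat R=\big((\Z/p^\al)[P,Q]_{(p)}\big)((z)).
$$
The next lemma is a variant of the theorem of Denef and Lipshitz \cite{DL}.

\begin{lemma}\label{lem:aut}
If $F\in(\Z/p^\al)[P,Q][[z]]\subseteq\widehat R$ is separable over $R,$ then $F$ and its specialisations are $p$-automatic.
\end{lemma}

\begin{proof}
Let $\Fr$ be the endomorphism of $\widehat R$ which raises every variable to the $p$-th power, and put $k=p^{\al-1}$. For a polynomial $D$ we have $\Fr(D)^k=D^{pk}$. Hence $\widehat R=\bigoplus_\ep X^\ep\Fr(\widehat R)$. The operators $\Lambda_\ep$ thus extend to $\widehat R$, with $\Lambda_\ep(F_1\Fr(F_2))=\Lambda_\ep(F_1)F_2$.

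Let $F$ lie in the finite \'etale subalgebra $E$, and let the column vector $\mathbf b$ be a basis of $E$ over $R$. By Hensel's lemma, $\Fr(E)\subseteq E$. By separability, $\Fr(\mathbf b)$ is again a basis. So there are a polynomial $D\not\equiv0$ modulo $p$ and a polynomial matrix $M$ with $D\mathbf b=M\Fr(\mathbf b)$. After enlarging $D$, we may assume that $F=\mathbf a\mathbf b/D^k$ for a polynomial row vector $\mathbf a$. For every such row vector,
$$
\Lambda_\ep(\mathbf a\mathbf b/D^k)=\Lambda_\ep\big(\mathbf aMD^{pk-k-1}\big)\,\mathbf b/D^k.
$$
The new row vector has degree at most $(\deg\mathbf a+C)/p$, where $C$ depends only on $M$, $D$ and $p^\al$. The degrees therefore stay bounded, and the orbit of $F$ is finite.

The elements of this orbit form a vector $\mathbf F$ over $(\Z/p^\al)[P,Q][[z]]$ with $\mathbf F=M_1\Fr(\mathbf F)$ for a polynomial matrix $M_1$. Specialisations commute with $\Fr$, and so they preserve this relation. The same degree argument, with $D=1$, applies to the specialised vector.
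\end{proof}

\begin{proof}[Proof of Theorem~{\em\ref{thm:cov}}]
Consider the tree with centre $0$ and arms $0=(j,0),(j,1),\dots,(j,m_j-1)$, for $1\le j\le r$. Our hypothesis says precisely that it is a Dynkin diagram of type $A$, $D$ or $E$. Let $I$ be its set of nodes. Put $a_0=0$, take indeterminates $a_i$ for $i\ne0$ and $t_1,\dots,t_r$, and let $\cO=\Z[a,t]_{(p)}$. With $\nu=(\nu_1,\dots,\nu_r)$, put
$$
\ph_i(x)=\prod_j(1+\nu_jx),\qquad\hat q_i=q_i\prod_j\nu_j,
$$
both products being over the $j$ with $(j,m_j-1)=i$. Set $a_{j,m_j}=-1/\nu_j$, and, for $1\le l\le m_j$,
$$
u_{j,l}=a_{j,l-1}-a_{j,l},\qquad t_{j,l}=t_j\,\hat q_{j,1}\cdots\hat q_{j,l-1}.
$$
Let $\psi$ be the substitution for $X$ determined by
$$
z=\frac{\hat q_0}{t_1\cdots t_r},\qquad w_j(d)=\sum_{l=1}^{m_j}u_{j,l}\,t_{j,l}^d,
$$
the denominator in \eqref{eq:w} being $\prod_l(1-t_{j,l}x)$. We claim that
\begin{equation}\label{eq:SS0}
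\psi(S)=S_0.
\end{equation}

The sets $\Omega$ in \eqref{eq:tau} are the unions of sets $\Omega(\la^i,a_i)$, with one partition $\la^i$ for each node. By \eqref{eq:c},
$$
\prod_{\xi\in\Omega(\la,a_i)}c(\xi)=\prod_{\square\in\la}\Big(q_i\ph_i(a_i+c_\square)\prod_{j\sim i}(a_i+c_\square-a_j)\Big)\prod_{\square\in\la,\ c_\square\ne0}c_\square^{-2}.
$$
In Frobenius coordinates, the hook formula reads
$$
H_\la^{-2}=\prod_{\square\in\la,\ c_\square\ne0}c_\square^{-2}\prod_{\xi<\xi'\text{ in }\Omega(\la,a_i)}(\xi-\xi')^{2\ep(\xi)\ep(\xi')}.
$$
Together with Lemma~\ref{lem:edge}, this gives
$$
\tau=\sum_{(\la^i)}\ \prod_{i\in I}\Big(H_{\la^i}^{-2}\prod_{\square\in\la^i}q_i\ph_i(a_i+c_\square)\Big)\prod_{\{i,j\}:\,i\sim j}H_{\la^i}H_{\la^j}V_{\la^i\la^j}(a_i-a_j).
$$
If $\ka$ is the partition at the end of arm $j$, then the factor $1+\nu_jx$ contributes $\nu_j^{|\ka|}H_\ka s_\ka[u_{j,m_j}]$. So the hook products cancel at all nodes other than $0$, where $H_{\la^0}^{r-2}$ remains. By the skew Cauchy identity,
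$$
\sum_\ka V_{\la\ka}(u)\,\hat q^{|\ka|}s_\ka[w]=\exp\Big(-u\sum_{d\ge1}\frac{\hat q^dw(d)}d\Big)\,s_\la[\tilde w],\qquad\tilde w(d)=u+\hat q^dw(d).
$$
We apply this along each arm, starting from its end. Up to a factor free of $q_0$, we obtain the image under $\psi$ of the sum over $\la$ in \eqref{eq:Frob}. This proves \eqref{eq:SS0}.

Now let $y'$ be the list $y$ without $q_0$, and put
$$
R_1=(\cO/p^\al)[y]_{(p)},\qquad\widehat R_1=\big((\cO/p^\al)[[y']]_{(p)}\big)((q_0)).
$$
The field $R_1/p=\F_p(a,t,y)$ has transcendence degree $1+2\sum m_j$, and it is generated by $\psi(z)$, the $u_{j,l}$ and the $t_{j,l}$. The $t_{j,l}^{-1}$ are the distinct roots of the denominator in \eqref{eq:w}, and the $u_{j,l}$ are recovered by partial fractions. So $R_1/p$ is finite and separable over $\F_p(\psi(X))$, and the $\psi(X)$ are algebraically independent modulo $p$. Thus $\psi$ embeds $R$ into $R_1$, and $\widehat R$ into $\widehat R_1$.

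By Theorem~\ref{thm:tau}, the reduction of $S_0$ lies in the image of an \'etale $(\cO/p^\al)[y]$-algebra. Hence it is separable over $R_1$, and therefore over $\psi(R)$. By \eqref{eq:SS0} and Lemma~\ref{lem:desc}, the reduction of $S$ is separable over $R$ in $\widehat R$. Lemma~\ref{lem:aut} finishes the proof.
\end{proof}

\section{Subgroup numbers by signature when $\overline\Gamma$ is finite}\label{sec:fin}

\noindent We return to the group \eqref{eq:pres}.

\begin{theorem}\label{thm:fin}
If\/ $\overline\Gamma$ is finite, then the arrays $s(n,t,\mathbf e)$ and $f(n,t)$ are $p$-automatic modulo $p^\al,$ for every prime $p$ and every $\al\ge1$.
\end{theorem}

\begin{proof}
By \eqref{eq:sph} we have $g=0$, and Theorem~\ref{thm:cov} applies to $\Sigma_{0,r+k}$ with the orders $m_1,\dots,m_r,1,\dots,1$. Specialise the series \eqref{eq:w} to
$$
\sum_{d\mid m_j}Y_{m_j/d}\,x^d\quad(j\le r),\qquad\frac{Nx}{1-x}\quad(j>r),
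$$
where $Y_1=1$, while $N$ and the other $Y_d$ are indeterminates. The subgroups of non-zero weight are those whose coset action factors through $\Gamma$. For $j\le r$, a cycle of $x_j$ of length $d<m_j$ corresponds to an elliptic point of order $m_j/d$. For $j>r$, the cycles of $x_j$ correspond to cusps. So $S$ specialises to $\sum s(n,t,\mathbf e)z^nN^tY^{\mathbf e}$. Setting $Y_d=0$ for $d>1$, we obtain the series of the $f(n,t)$.
\end{proof}

\begin{corollary}
The following arrays, indexed by $(n,g),$ are $p$-automatic modulo every prime power $p^\al$: the number of rooted orientable maps of genus $g$ with $n$ edges, and, for each fixed $m\ge3,$ the number of those in which all faces have degree $m$.
\end{corollary}

\begin{proof}
These maps correspond to the free subgroups of index $2n$ in the Fuchsian groups of signatures $(2,\infty,\infty)$ and $(2,m,\infty)$, respectively. By Euler's formula, $t$ is an affine function of $(n,g)$ with rational coefficients. Such a change of indices preserves automaticity, because its graph is recognised by a finite automaton.
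\end{proof}

\section{Subgroup numbers by signature when $\overline\Gamma$ is infinite}\label{sec:inf}

\noindent Here the sum over partitions in \eqref{eq:Frob} can itself be reduced modulo $p$, and its extreme terms come from $p$-cores. Cores enter in a similar way into the parity theorem of M\"uller and Puchta \cite{MP} for surface groups.

\begin{theorem}\label{thm:inf}
Let $\overline\Gamma$ be infinite, and let $p>3m_\Gamma$ be a prime. Then the reduction of $F=\sum f(n,t)z^nN^t$ modulo $p$ is transcendental over $\F_p(z,N)$. In particular, $f(n,t)$ is not $p$-automatic modulo $p$.
\end{theorem}

\begin{proof}
The second assertion follows from the first, since $p$-automatic series over $\F_p$ are algebraic \cite{Sal}. Write $m=m_\Gamma$. In \eqref{eq:Frob}, let $w_j$ be the indicator sequence of $d=m_j$ for $j\le r$, and let $w_j=N$ for $j>r$. We get $F=zZ_z/Z$, with
$$
Z=\sum_\la C_\la\,z^{|\la|}\prod_{\square\in\la}(N+c_\square)^k,\qquad C_\la=H_\la^{2g-2+r}\prod_{j=1}^rs_\la[w_j].
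$$
For $j\le r$, the value $s_\la[w_j]$ vanishes unless $\la$ has empty $m_j$-core. In that case it is, up to sign, the reciprocal of the product of the hook lengths divisible by $m_j$; see \cite{FL}.

Let $\omega_d$ be the number of hook lengths of $\la$ divisible by $d$. Passing to the $d$-quotient, one sees that $\omega_{m_jd}\le\omega_d/m_j$. Since $p\nmid m$ and \eqref{eq:sph} fails, every non-zero $C_\la$ has $p$-adic valuation
$$
\sum_{e\ge1}\Big((2g-2+r)\,\omega_{p^e}-\sum_{j=1}^r\omega_{m_jp^e}\Big)\ge0.
$$
So we may reduce $Z$ modulo $p$, and we do so from now on. If $\la$ is a $p$-core with empty $m$-core, then $C_\la$ is a $p$-adic unit.

Represent $\la$ by beads at the positions $\la_l-l$, $l\ge1$. For $0\le i<p$, let $\mu_i$ be the number of occupied non-negative positions congruent to $i$ modulo $p$, minus the number of vacant negative ones. Then $\sum\mu_i=0$, and every integer vector $\mu$ with this property belongs to exactly one $p$-core \cite{GKS}. The analogous vector modulo $m$ vanishes if, and only if, the $m$-core is empty. Put $\rho_i=i-\frac{p-1}2$, and let $n_0$ be the number of boxes of $\la$ with content divisible by $p$. A box of content $c$ moves a bead from $c-1$ to $c$. Hence $|\la|$ and $n_0$ are the total increments of $x$ and of $\lfloor x/p\rfloor$ over all bead positions $x$. This gives
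$$
n_0=\tfrac12\|\mu\|^2+\omega_p,\qquad|\la|=pn_0+\rho\cdot\mu.
$$

For real $T>0$, assign to $z^nN^t$ the weight $D_T=(1+pT)\,t/k-Tn$. If the term of $\la$ in $Z$ is non-zero, then its unique monomial of least weight is $z^{|\la|}N^{kn_0}$, and this weight is
\begin{equation}\label{eq:D}
n_0-T\rho\cdot\mu=\omega_p+\tfrac12\|\mu-T\rho\|^2-\tfrac12T^2\|\rho\|^2.
\end{equation}
So $Z$ has only finitely many monomials below any given weight, locally uniformly in $T$. Let the polynomial $Z_T$ be its part of least weight. For $T'$ close to $T$, all monomials of $Z_{T'}$ occur in $Z_T$.

Suppose that $F$ is algebraic, say $\sum_{i=0}^eR_i(z,N)(zZ_z)^iZ^{e-i}=0$, with polynomials $R_i$ which are not all zero. For all large $T$, distinct monomials occurring in the $R_i$ have distinct weights. Let $\gamma_i\in\F_p$ be the coefficient in $R_i$ of the lightest of these monomials. Extracting the terms of least weight, we obtain
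$$
\sum_{i=0}^e\gamma_i\,\big(z(Z_T)_z\big)^iZ_T^{e-i}=0,
$$
where not all $\gamma_i$ vanish. The rational function $z(Z_T)_z/Z_T$ is thus algebraic over $\F_p$, and so it is constant. In other words, all exponents of $z$ in $Z_T$ lie in one residue class modulo $p$. This class depends on $T$ in a locally constant manner. Hence it is the same for all large $T$.

We show that this is false. Let $M$ be a large multiple of $m$. Let $\delta\in\Z^p$ have its first $m$ entries equal to $-1$, its last $m$ entries equal to $1$, and all others equal to $0$. Consider the two pairs
$$
(T,\mu)=(M,\ M\rho)\qquad\text{and}\qquad(T,\mu)=\Big(M+\frac1{p-2m},\ M\rho+\delta\Big).
$$
Since $p$ is odd and $p>3m$, in both cases $|\mu_i-T\rho_i|<\frac12$ for all $i$. So the $p$-core $\la$ with vector $\mu$ is the only partition which minimises \eqref{eq:D}.

Both of these $p$-cores have empty $m$-core. Indeed, the $p$-core with vector $\delta$ arises from the empty partition by vacating $m$ consecutive positions and occupying $m$ other consecutive positions. Moreover, changing one entry $\mu_i$ by $\pm m$ adds or removes one bead in each residue class modulo $m$, and the entries of $M\rho$ are multiples of $m$ with sum zero.

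Thus $C_\la\ne0$ in $\F_p$, and in both cases $Z_T$ is a single monomial, with exponent of $z$ congruent to $\rho\cdot\mu$ modulo $p$. The two residues differ by $\rho\cdot\delta=m(p-m)$, which is not divisible by $p$. This contradiction proves the theorem.
\end{proof}

\begin{remarks}
(1) Some restriction on $p$ is needed in Theorem~\ref{thm:inf}. If $g\ge1$ and $p\mid m_\Gamma$, then $Z$ has integer coefficients and involves only powers of $z^p$. So all $f(n,t)$ are divisible by $p$.

(2) The proof of Theorem~\ref{thm:fin} also allows us to record separately the cusps above each cusp of $\Gamma$, or to sum over any of the parameters $t$ and $e_d$. Together with Theorem~\ref{thm:inf}, it shows that the bound $2$ in Theorem~\ref{thm:cov} is sharp.

(3) Because of the appeal to Popescu's theorem, our argument gives no bound for the number of states of the automata. It would be of interest to have such a bound for $\PSL_2(\Z)$, comparable to the explicit denominators found in \cite{KMR} for the numbers $f_\la$.
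\end{remarks}

\end{document}
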